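\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\action}{\mathbf{A}}
\newcommand{\allcoop}{\mathbf{C}}
\newcommand{\alldefec}{\mathbf{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof that Cooperation Emerges Slowly\\ for Win-Stay Lose-Shift on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Agents placed on the vertices of a graph play the prisoner's dilemma with their neighbors and revise their actions by the win-stay lose-shift rule. Eventually all of them cooperate. Mossel and Roch proved that on some trees of bounded degree this takes a time exponential in the number of agents. Their proof rescales space and time, compares the process with oriented percolation, and ends with a contour count. We give a short, self-contained proof with none of these steps. We define one potential function by a recursion on a complete tree and bound its drift by induction on the height. The proof works for every degree $d\geq 110$ and gives explicit constants.
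\end{abstract}

\section{Introduction}

Win-stay lose-shift~\cite{NS93} is a rule for repeated games: a player repeats an action that paid well and abandons one that paid badly. When the agents on a finite connected graph all use this rule in the prisoner's dilemma, they end up cooperating. The time this takes depends strongly on the graph. It is short on the cycle and exponentially long on the complete graph~\cite{DG02}.

Mossel and Roch~\cite{MR07} discovered that the time can be exponentially long even on a tree of bounded degree. The purpose of this paper is to give a simpler proof of their theorem.

On highly connected graphs there is an easy argument. When defectors are few their number tends to grow, so a decreasing exponential of that number is a supermartingale. On a tree this fails, because the defectors may crowd into one branch and have no room to spread. Our remedy is to add a small constant to the potential of every subtree before multiplying it by the potentials of its siblings. The constant makes the potential nearly blind to what happens inside a crowded subtree. With this change a single drift inequality suffices, and its proof amounts to checking the four states of an edge.

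\subsection{Definitions and Previous Work}

Let $G=(V,E)$ be a finite graph. A configuration is a vector $x\in\{0,1\}^V$, where $x_v=1$ means that $v$ \emph{defects} and $x_v=0$ that $v$ \emph{cooperates}. In the prisoner's dilemma a player receives one of the two low payoffs exactly when her opponent defects, so this is when win-stay lose-shift tells her to switch. A game on the edge $e=uv$ therefore changes $(x_u,x_v)$ as follows:
\[
(0,0)\to(0,0),\qquad (0,1)\to(1,1),\qquad (1,0)\to(1,1),\qquad (1,1)\to(0,0).
\]
Write $x^e$ for the resulting configuration. In the \emph{iterated prisoner's dilemma} (IPD) on $G$, games take place on the edges independently at rate $1$. This is the Markov chain $\{\action_t\}_{t\geq0}$ with generator
\[
Lf(x)=\sum_{e\in E}\bigl(f(x^e)-f(x)\bigr).
\]
It starts from the all-defect state $\alldefec=(1,\ldots,1)$. The all-cooperate state $\allcoop=(0,\ldots,0)$ is absorbing, and $T_\allcoop$ denotes its hitting time. A finite tree is \emph{$d$-regular} if every vertex other than a leaf has degree $d$. An event holds \emph{with high probability} (w.h.p.) if its complement has probability at most an inverse power of $n=|V|$.

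Dyer et al.~\cite{DG02} showed that w.h.p.\ $O(n\log n)$ games suffice to reach $\allcoop$ on the cycle, while exponentially many are needed on the complete graph. For trees, the main result of~\cite{MR07} is the following.

\begin{theorem}[\cite{MR07}]\label{thm:mr}
For some constants $d$ and $\rho>1$, there are $d$-regular trees of every size $n$ on which $T_\allcoop=\Omega(\rho^n)$ w.h.p.
\end{theorem}

A $d$-regular tree with $m$ internal vertices has $m(d-1)+2$ vertices, so ``every size'' has to mean every $n\equiv2\pmod{d-1}$. The trees used in~\cite{MR07} are caterpillars, that is, chains of stars. The proof there passes from random walk estimates on one star to triplets of stars, then through two rescalings of time to oriented percolation, and finally to a count of dual paths. Later work has treated adversarial schedules~\cite{IMR08} and a randomized rule on the cycle~\cite{DM11}. We know of no other proof of Theorem~\ref{thm:mr}.

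Several ideas below come from earlier work. Exponential supermartingales in the number of defectors are used in~\cite{DG02} for the complete graph and in~\cite{MR07} for expanders. The observation that a large star retains its defectors, whatever happens around it, is the starting point of~\cite{MR07}. For the contact process, Stacey~\cite{St01} and Cranston et al.~\cite{CM14} prove long survival on complete trees by recursion on the height, and Schapira and Valesin~\cite{SV17} show that the survival times of disjoint subtrees nearly multiply. Those arguments rely on monotonicity, which IPD lacks, but our recursion expresses the same principle. Proving survival by means of one carefully built superharmonic function is the method of Holley and Liggett~\cite{HL78}. No result from these papers is used in the proof.

\subsection{Our Results}

We prove Theorem~\ref{thm:mr} in the following explicit form.

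\begin{theorem}\label{thm:main}
Let $d\geq110$ and $\rho=2^{1/(2d^2)}$. For every $n>d$ there is a tree with $n$ vertices and maximum degree $d$ on which
\[
\prob[T_\allcoop\leq\rho^n]\leq\rho^{-n}.
\]
The tree is $d$-regular if $n\equiv2\pmod{d-1}$. For the other values of $n$, all its internal vertices but one have degree $d$.
\end{theorem}

Our trees are built from complete $(d-1)$-ary trees instead of caterpillars. The proof occupies Section~\ref{sec:tree}.

\section{Win-Stay Lose-Shift on Complete Trees}\label{sec:tree}

Put $b=d-1\geq109$. Suppose that $G$ contains a complete $b$-ary tree of height $h\geq1$ with root $r$, and that the only other edge of $G$ meeting this tree is an edge $rs$ at the root. Leaves have height $0$. For a vertex $v$ of the tree, let $S_v$ be the subtree formed by $v$ and its descendants, and let $L_v$ be the part of the generator that comes from the edges of $S_v$.

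For $k\geq1$ set
\[
\eta_k=\tfrac12\,(8b)^{1-k},\qquad \delta_k=\tfrac14\,2^{-b^{k-1}}.
\]
Thus, for $k\geq2$,
\begin{equation}\label{eq:params}
\eta_{k-1}=8b\,\eta_k,\qquad (2\delta_{k-1})^b=2^{2-b}\,\delta_k.
\end{equation}
The size of $b$ enters through the inequalities
\begin{equation}\label{eq:b}
256\,b\leq2^{(b-4)/7},\qquad 128\,b^2\leq2^b.
\end{equation}
Both hold at $b=109$, where the first reads $27904\leq2^{15}$. They persist for larger $b$, since the right sides grow by the larger factor at each step.

We now define the potential. For a leaf $u$ let $H_u(x)=2^{-x_u}$. For a vertex $v$ of height $k\geq1$ let
\begin{equation}\label{eq:def}
F_v(x)=(1-\eta_kx_v)\prod_{u\text{ child of }v}H_u(x),\qquad H_v(x)=F_v(x)+\delta_k.
\end{equation}
These functions are positive and depend only on the actions in $S_v$. Note that
\begin{equation}\label{eq:flip}
\text{changing $x_v$ alone multiplies $F_v$ by }
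\begin{cases}
1-\eta_k & \text{if $x_v$ goes from $0$ to $1$},\\
(1-\eta_k)^{-1}\leq1+2\eta_k & \text{if $x_v$ goes from $1$ to $0$}.
\end{cases}
\end{equation}
The whole proof rests on the following inequality, for $v$ of height $k\geq1$ and every configuration $x$:
\begin{equation}\label{eq:drift}
L_vF_v\leq x_v\bigl(\eta_{k+1}\delta_k-4\eta_kF_v\bigr).
\end{equation}
In words, the drift can be positive only when $v$ defects. In that case the parent of $v$ is about to defect or is already defecting, and we will use this to pay for the positive term. There are three steps.

\begin{enumerate}
\item \textbf{Star.} At height $1$, inequality (\ref{eq:drift}) is a direct computation.
\item \textbf{Subtrees.} The inequality passes from the children of a vertex to the vertex itself.
\item \textbf{Whole Tree.} The potential $H_r$ starts exponentially small and has exponentially small drift, yet it is at least $1$ at $\allcoop$.
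\end{enumerate}

\subsection{Star}

\begin{lemma}[Drift on a Star]\label{lem:star}
Inequality (\ref{eq:drift}) holds when $v$ has height $1$.
\end{lemma}
\noindent{\bf Proof:}
Let $N$ be the number of defecting children of $v$. As $\eta_1=1/2$, we have $F_v=2^{-x_v-N}$. If $x_v=0$, no game in $S_v$ removes a defector, so $L_vF_v\leq0$.

Suppose $x_v=1$. A game with a defecting child multiplies $F_v$ by $4$, and a game with a cooperating child halves it. Hence, with $y=N-(b-4)/7$,
\[
L_vF_v+4\eta_1F_v=\Bigl(3N-\frac{b-N}{2}+2\Bigr)2^{-N-1}=\frac74\,y\,2^{-N}.
\]
Since $y\leq2^y$, the right side is at most $2\cdot2^{-(b-4)/7}$. By (\ref{eq:b}) this is at most $1/(128b)=\eta_2\delta_1$.
\hfill$\blacksquare$

\subsection{Subtrees}

\begin{lemma}[Drift on a Subtree]\label{lem:subtree}
Inequality (\ref{eq:drift}) holds at every height $k\geq1$.
\end{lemma}
\noindent{\bf Proof:}
We use induction on $k$, starting from Lemma~\ref{lem:star}. Let $v$ have height $k\geq2$, and fix $x$. For each child $u$ of $v$ put $q_u=F_u/H_u\in(0,1)$. We bound the contribution to $L_vF_v/F_v$ of the edges of $S_u$ and of the edge $uv$.

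A game inside $S_u$ affects only the factor $H_u$ of $F_v$. By the induction hypothesis and $H_u\geq\delta_{k-1}$, the edges of $S_u$ together contribute
\[
\frac{L_uH_u}{H_u}=\frac{L_uF_u}{H_u}\leq x_u\bigl(\eta_k-4\eta_{k-1}q_u\bigr).
\]
A game on $uv$ affects only the factors $1-\eta_kx_v$ and $H_u$. By (\ref{eq:flip}), it multiplies $F_v$ by $1-\eta_k$ if only $u$ was defecting, and by $1-\eta_{k-1}q_u$ if only $v$ was defecting. If both were defecting, the multiplier is at most
\[
(1+2\eta_k)(1+2\eta_{k-1}q_u)\leq1+2\eta_k+3\eta_{k-1}q_u,
\]
because $\eta_k\leq1/4$. So we have the following upper bounds on the contributions.
\[
\begin{array}{c|c|c|c}
(x_v,x_u) & \text{edges of }S_u & \text{edge }uv & \text{total}\\ \hline
(0,0) & 0 & 0 & 0\\
(0,1) & \eta_k-4\eta_{k-1}q_u & -\eta_k & 0\\
(1,0) & 0 & -\eta_{k-1}q_u & -\eta_{k-1}q_u\\
(1,1) & \eta_k-4\eta_{k-1}q_u & 2\eta_k+3\eta_{k-1}q_u & 3\eta_k-\eta_{k-1}q_u
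\end{array}
\]
If $x_v=0$, the first two rows give $L_vF_v\leq0$, as required. If $x_v=1$, we sum the last two rows over the $b$ children. Using $\eta_{k-1}=8b\eta_k$ and $3b+4\leq4b$, we get
\begin{equation}\label{eq:sum}
L_vF_v+4\eta_kF_v\leq4b\,\eta_kF_v\Bigl(1-2\sum_uq_u\Bigr).
\end{equation}
It remains to see that the right side is at most $\eta_{k+1}\delta_k$. If some $q_u\geq1/2$, it is at most $0$. Otherwise every child has $F_u<\delta_{k-1}$, hence $H_u<2\delta_{k-1}$, and so $F_v\leq(2\delta_{k-1})^b$. By (\ref{eq:params}) and (\ref{eq:b}), the right side of (\ref{eq:sum}) is then at most
\[
4b\,\eta_k\,2^{2-b}\delta_k=128\,b^2\,2^{-b}\,\eta_{k+1}\delta_k\leq\eta_{k+1}\delta_k.
\]
\hfill$\blacksquare$

\subsection{Whole Tree}

\begin{lemma}[Survival of Defection]\label{lem:survival}
For all $t\geq0$ we have $\prob[T_\allcoop\leq t]\leq(t+2)\,\delta_h$.
\end{lemma}
\noindent{\bf Proof:}
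The only edge outside $S_r$ that affects $H_r$ is $rs$, and it does so through $x_r$ alone. By (\ref{eq:flip}) it contributes at most $2\eta_hx_rF_r$ to $LH_r$. So Lemma~\ref{lem:subtree} gives, in every configuration,
\[
LH_r\leq x_r\bigl(\eta_{h+1}\delta_h-2\eta_hF_r\bigr)\leq\delta_h.
\]
Next, $H_v(\alldefec)\leq2\delta_k$ for $v$ of height $k\geq1$. Indeed, $F_v(\alldefec)=2^{-b-1}\leq\delta_1$ at height $1$, and inductively $F_v(\alldefec)\leq(2\delta_{k-1})^b\leq\delta_k$. Similarly, induction in (\ref{eq:def}) shows that $H_v(\allcoop)\geq1$ for all $v$. Since $\allcoop$ is absorbing and $H_r>0$, we conclude that
\[
\prob[T_\allcoop\leq t]\leq\expec[H_r(\action_t)]
=H_r(\alldefec)+\int_0^t\expec[LH_r(\action_\tau)]\,d\tau\leq(t+2)\,\delta_h.
\]
\hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Let $n_k=1+b+\cdots+b^k$. Since $n_1=d<n$, there is a largest $h\geq1$ with $n_h<n$. Take the complete $b$-ary tree $S_r$ of height $h$ and join $r$ to a new vertex $s$. This is a $d$-regular tree with $n_h+1\equiv2\pmod b$ vertices. As long as there are fewer than $n$ vertices, choose a leaf outside $S_r$ and attach $b$ new leaves to it, attaching fewer in the last round if that is needed to stop at $n$. The resulting tree has the degrees stated in the theorem.

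By the choice of $h$,
\[
n\leq n_{h+1}<\frac{b^3}{b-1}\,b^{h-1}\leq d^2\,b^{h-1},
\]
so $\delta_h\leq\frac14\,2^{-n/d^2}=\frac14\,\rho^{-2n}$. Lemma~\ref{lem:survival} with $t=\rho^n$ now gives
\[
\prob[T_\allcoop\leq\rho^n]\leq\tfrac14\,(\rho^n+2)\,\rho^{-2n}\leq\rho^{-n}.
\]
\hfill$\blacksquare$

\section{Concluding Remarks}

Lemma~\ref{lem:survival} places no condition on the part of $G$ beyond the edge $rs$, so a single pendant complete tree slows down any graph. We close with two questions.

\begin{enumerate}
\item We have not optimized the constant $110$. Is cooperation already exponentially slow on the complete binary tree?
\item The weights $\eta_k$ decay geometrically with the height. This is harmless on a complete tree, but too costly on a tall, thin tree such as a caterpillar. Can a different potential handle all trees whose internal degrees are large? That would answer the first question posed in~\cite{MR07}.
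\end{enumerate}

\end{document}
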